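\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\field}{\Bbbk}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FA}{\mathsf{A}}
\newcommand{\FB}{\mathsf{B}}
\newcommand{\FC}{\mathsf{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title{The free Baxter algebra in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every open half-space of $\R^d$ determines an idempotent Baxter operator on the convolution algebra of matrix-valued functions, the Wiener--Hopf projection. We determine all identities that these operators satisfy for matrices of every size. In every dimension, they are the consequences of Baxter's identity and of the evident linear relations among the projections. This yields a description of the corresponding free algebra by polyhedral cones attached to colored dissections of a polygon.

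If only finitely many half-spaces are allowed, there is a dichotomy. When their boundaries form a product of arrangements of rank at most two, Baxter's identity is again sufficient. For every other arrangement, no finite set of identities is sufficient. In the first case we calculate the generating series of the free algebra. This includes the free algebra with $d$ commuting idempotent Baxter operators, and for $d=1$ it returns the large Schr\"oder numbers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Baxter operator} of weight $\lambda$ on an associative algebra is a linear map $\beta$ such that
\begin{equation}\label{E:baxter}
\beta(a)\beta(b)=\beta\bigl(\beta(a)b+a\beta(b)+\lambda ab\bigr).
\end{equation}
The subject grew out of one example, the \emph{Wiener--Hopf projection}. It acts on the convolution algebra of the real line by restricting a function to the positive half-line; it is idempotent and has weight $-1$. Baxter~\cite{B} saw that~\eqref{E:baxter} accounts for Spitzer's formula on random walks. Two questions arise. What follows from~\eqref{E:baxter}? And do the classical operators satisfy anything that does not follow?

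In one variable these questions are well understood. Rota~\cite{R} and Cartier~\cite{Ca} constructed the free commutative Baxter algebra, and Rota's construction shows that partial summation satisfies no further identities. The noncommutative free algebra is due to Ebrahimi-Fard and Guo~\cite{EG}, and Rota's theorem was extended to it in~\cite{EGP}. Aguiar and Moreira~\cite{AM} described this algebra by trees. They showed that its combinatorics is governed by the case of an idempotent operator, where the dimensions are the large Schr\"oder numbers. Menous, Novelli, and Thibon~\cite{MNT} connected the Wiener--Hopf projection with indicator functions of polyhedral cones.

In several variables there is a projection $\beta_H$ for every half-space $H$. Under the Fourier transform, the operators $2\beta_H-\id$ become multiples of the directional Hilbert transforms, and~\eqref{E:baxter} becomes Cotlar's identity~\cite{Co}. The projections commute, and they satisfy linear relations which record that certain half-spaces have empty intersection. Two commuting Baxter operators already give rise to new structures, the quadri-algebras of Aguiar and Loday~\cite{AL} and the ennea-algebras of Leroux~\cite{Le}; see also~\cite{Va}. We know of no earlier determination of the identities of the $\beta_H$ in dimension greater than one.

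Our main result is that \emph{in every dimension, all identities of the Wiener--Hopf projections on matrix-valued functions follow from Baxter's identity and the linear relations} (Theorem~\ref{T:complete}). This is a version of Rota's theorem in several variables, and it provides an explicit model for the free algebra. It rests on a statement of polyhedral geometry: all linear relations among the cones attached to colored dissections of a polygon come from subdividing a cone and from discarding an empty one (Theorem~\ref{T:cones}).

The derivation of an identity may pass through half-spaces that do not occur in it. Our second goal is to decide when this can be avoided. Fix a finite hyperplane arrangement and allow only its half-spaces. \emph{If the arrangement is a product of arrangements of rank at most two, all identities still follow from Baxter's. For any other arrangement, the identities have no finite basis at all} (Theorem~\ref{T:dichotomy}). Thus Baxter's identity suffices for any set of directions in the plane, and for the coordinate directions in any dimension, while four general directions in $\R^3$ require new identities of arbitrarily high degree. In the first case we also find the dimensions of the homogeneous components of the free algebra (Proposition~\ref{P:series} and Table~\ref{Tb:dim}).

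We study step functions through their jumps across walls. This idea goes back to Varchenko and Gelfand~\cite{VG}, and it is used for cones attached to trees in work on the Steinmann relations~\cite{LNO}. The proof that no finite basis exists follows a strategy of Scott and Suppes~\cite{SS}: one exhibits a structure that cannot be realized although all its proper substructures can. As in~\cite{AM}, the algebras are noncommutative. We do not determine the additional identities that hold for scalar functions, or for matrices of one fixed size.

Section~\ref{S:axioms} contains the axioms and translates identities into relations among cones. These relations are determined in Section~\ref{S:free}, where the free algebra is constructed. Finite arrangements are the subject of Section~\ref{S:finite}, and the dimensions are calculated in Section~\ref{S:dim}.

\subsection*{Notation}
Algebras are associative, need not have a unit, and are defined over a field $\field$. We fix a real vector space $V$ of finite dimension. A \emph{half-space} is a set $\{v\in V\mid \ell(v)>0\}$, where $\ell$ is a nonzero linear form. A \emph{cone} is an intersection of finitely many half-spaces; both $V$ and $\emptyset$ are cones. Sums and differences of subsets of $V$ are taken elementwise. The sum of two cones is a cone.

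\section{Baxter algebras in several variables}\label{S:axioms}

\subsection{The axioms}
Let $\HH$ be a nonempty set of half-spaces, stable under $H\mapsto -H$.

\begin{definition}
An \emph{$\HH$-algebra} is an algebra $R$ with commuting linear operators $\beta_H$, $H\in\HH$, such that
\begin{equation}\label{E:linear}
\beta_H+\beta_{-H}=\id,\qquad
\beta_{H_1}\cdots\beta_{H_s}=0\ \text{ whenever }H_1\cap\dots\cap H_s=\emptyset.
\end{equation}
It is an \emph{$\HH$-Baxter algebra} if each $\beta_H$ also satisfies~\eqref{E:baxter} with $\lambda=-1$.
\end{definition}

By~\eqref{E:linear}, the operator $\beta_H$ is idempotent, with kernel $\im\beta_{-H}$. Taking $a$ and $b$ in the image or in the kernel, one sees that an $\HH$-algebra is Baxter if and only if every $\im\beta_H$ is a subalgebra.

\begin{example}
The \emph{Wiener algebra} $W_N$ consists of the integrable functions from $V$ to the complex $N\times N$ matrices, under convolution. Let $\beta_H$ be multiplication by the indicator function of $H$. Since $H+H\subseteq H$, this is an $\HH$-Baxter algebra for any $\HH$.
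\end{example}

Any one identity involves finitely many half-spaces, so from now on we assume that $\HH$ is finite, unless the contrary is stated. The boundaries of its members form an arrangement of distinct hyperplanes $\ker\ell_1,\dots,\ker\ell_r$. A vector is \emph{generic} if it lies on none of them, and the \emph{chambers} are the connected components of the set of generic vectors. In an $\HH$-algebra, the operators
\[
P_C=\prod_{H\supseteq C}\beta_H\qquad(C\text{ a chamber})
\]
are orthogonal idempotents with sum $\id$, and $\beta_H=\sum_{C\subseteq H}P_C$.

A \emph{configuration} is a tuple $p=(p_0,\dots,p_n)$ of points of $V$, up to translation. An \emph{arc} is a pair $(i,j)$ with $0\le i<j\le n$. The arc is \emph{generic} at $p$ if $p_j-p_i$ is generic, and $p$ is generic if all arcs are.

\begin{example}\label{Ex:T}
Let $c$ assign a chamber to each arc. Let $T_c$ be the algebra of strictly upper triangular matrices, with basis the matrix units $E_{ij}$, $0\le i<j\le n$. Let $P_C$ fix $E_{ij}$ if $c(i,j)=C$, and kill it otherwise. This makes $T_c$ an $\HH$-algebra. A generic configuration $p$ defines such an assignment, by $p_j-p_i\in c(i,j)$. We then write $T_p$ for $T_c$; it is an $\HH$-Baxter algebra.
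\end{example}

\subsection{Colored dissections}
Regard $0,\dots,n$ as the vertices of a convex polygon. The arc $(0,n)$ is its \emph{base}. Arcs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$. A \emph{colored dissection}, or simply a \emph{dissection}, is a set of pairwise noncrossing arcs, each labeled by a chamber, its \emph{color}. Sides of the polygon, including the base, may or may not be among the arcs.

Let $M_n$ be the vector space generated by the dissections, subject to the relations
\begin{equation}\label{E:subdiv}
m=\sum_C m\cup\{a\text{ with color }C\},
\end{equation}
for every arc $a$ that is not in $m$ and crosses no arc of $m$. Placing two dissections next to each other defines a product $M_k\otimes M_{n-k}\to M_n$. If $m$ does not contain the base, $P_Cm$ denotes the result of adding the base with color $C$.

Given elements $a_1,\dots,a_n$ of an $\HH$-algebra, define $m(a_1,\dots,a_n)$ by multiplying them in this order, applying $P_C$ to the segment $a_{i+1}\cdots a_j$ for each arc $(i,j)$ of color $C$. For instance, the dissection with arcs $(1,3)$ of color $C$ and $(1,2)$ of color $D$ gives $a_1P_C\bigl(P_D(a_2)a_3\bigr)$. This is compatible with~\eqref{E:subdiv}, so $f(a_1,\dots,a_n)$ is defined for all $f\in M_n$.

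The \emph{cone of $m$} is the open convex set
\[
Y(m)=\{p\mid p_j-p_i\in C\text{ for each arc $(i,j)$ of $m$, with color $C$}\}.
\]
We say that $m$ is \emph{empty} if $Y(m)=\emptyset$. Let $\hat m$ be the indicator function of $Y(m)$, a $\field$-valued function on generic configurations. This extends linearly to a map $f\mapsto\hat f$ on $M_n$.

\subsection{Identities as relations among cones}
By an \emph{expression} we mean a linear combination of terms built from variables with the product and the operators $\beta_H$. Using only the axioms of $\HH$-algebras, any expression can be written as a finite sum
\begin{equation}\label{E:expr}
\sum_w f_w(w),
\end{equation}
where $w=(x_1,\dots,x_n)$ runs over words in the variables, repetitions allowed, and $f_w\in M_n$.

\begin{proposition}\label{P:identities}
The expression~\eqref{E:expr} vanishes identically on all the algebras $T_p$ if and only if $\hat f_w=0$ for all $w$. When $\field=\mathbb C$, this holds if and only if it vanishes identically on all the algebras $W_N$.
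\end{proposition}

\begin{proof}
For $f\in M_n$ we have, in $T_p$,
\begin{equation}\label{E:units}
f(E_{i_0i_1},E_{i_1i_2},\dots,E_{i_{n-1}i_n})=\hat f(p_{i_0},\dots,p_{i_n})\,E_{i_0i_n},
\end{equation}
and $f$ vanishes on any sequence of matrix units whose product is zero. In $W_N$, the function $f(a_1,\dots,a_n)$ is obtained by inserting the factor $\hat f(0,v_1,v_1+v_2,\dots)$ in the convolution integral of $a_1(v_1)\cdots a_n(v_n)$. So the condition $\hat f_w=0$ is sufficient in both cases.

Conversely, fix a word $w=(x_1,\dots,x_n)$ and a generic configuration $p=(p_0,\dots,p_n)$. Substitute for each variable $x$ the sum of the $E_{i-1,i}$ over the positions $i$ with $x_i=x$. The $(0,n)$ entry of~\eqref{E:expr} in $T_p$ is then $\hat f_w(p)$. In $W_{n+1}$, use the same substitution with $E_{i-1,i}$ multiplied by the indicator function of a small ball around $p_i-p_{i-1}$. The $(0,n)$ entry is then $\hat f_w(p)$ times a nonzero function.
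\end{proof}

We call such an expression a \emph{Wiener--Hopf identity}. The notion does not change if $\HH$ is enlarged, so it makes sense for infinite $\HH$ as well. Every empty dissection gives a Wiener--Hopf identity.

\section{Construction of the free Baxter algebras}\label{S:free}

Most of this section is devoted to the following result.

\begin{theorem}\label{T:cones}
Let $\HH$ be finite and $f\in M_n$. Then $\hat f=0$ if and only if $f$ is a linear combination of empty dissections.
\end{theorem}

The proof is an induction on $n$. Taking the jump of $\hat f$ across a wall confines one side of a smaller polygon to a hyperplane, so we must allow such a constraint from the start. Rotating the polygon will ensure that there is never more than one constrained side.

\subsection{Adapted sequences}\label{S:adapted}
A \emph{frame} consists of a linear space $Y$ of configurations, a set of \emph{allowed} arcs, and a linear map $\partial:Y\to Z$ to a real vector space. We need three frames, each depending on a subspace $X\subseteq V$. The first is defined for $n\ge2$, the others for $n\ge1$.

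\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline
Frame & $Y$ & Arcs not allowed & $\partial p$ & $Z$\\
\hline\hline
$\FA(n,X)$ & $p_1-p_0\in X$ & $(0,1)$, $(0,n)$ & $(p_1-p_0,\,p_n-p_0)$ & $X\times V$\\
$\FB(n,X)$ & $p_1-p_0\in X$ & $(0,1)$ & $(p_1-p_0,\,p_n-p_0)$ & $X\times V$\\
$\FC(n,X)$ & $p_n-p_0\in X$ & $(0,n)$ & $p_n-p_0$ & $X$\\
\hline
\end{tabular}
\end{center}

Fix a frame, and let $M\subseteq M_n$ be the span of the dissections that use only allowed arcs. Call $p\in Y$ \emph{regular} if all allowed arcs are generic at $p$. Regular points are dense in $Y$. For $f\in M$, the function $\hat f$ is constant on the generic configurations near a regular point $p$, and we let $\hat f(p)$ be this constant.

For a dissection $m$ using only allowed arcs, let $\partial m=\partial\bigl(Y\cap Y(m)\bigr)$, a convex subset of $Z$. Let $\Omega\subseteq Z$ be open and convex. We say that $m$ is \emph{empty over $\Omega$} if $\partial m\cap\Omega=\emptyset$, and denote the span of these dissections by $N(\Omega)$. We say that $f\in M$ \emph{vanishes over $\Omega$} if $\hat f(p)=0$ for all regular $p$ with $\partial p\in\Omega$.

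\begin{definition}
Let $b_1,b_2,\dots$ be a finite sequence spanning $M$, with a convex set $S(b_t)\subseteq Z$, possibly empty, assigned to each term. We call $S(b_t)$ the \emph{support} of $b_t$. Write $M_{<t}$ for the span of $b_1,\dots,b_{t-1}$. The sequence is \emph{adapted} if, for all $t$ and all open convex $\Omega\subseteq Z$:
\begin{enumerate}[($\mathrm A_1$)]
\item if $S(b_t)\cap\Omega=\emptyset$, then $b_t\in N(\Omega)+M_{<t}$;
\item if $S(b_t)\cap\Omega\neq\emptyset$, then no element of $b_t+M_{<t}$ vanishes over $\Omega$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:basis}
If the frame has an adapted sequence, then the elements of $M$ that vanish over $\Omega$ are exactly those of $N(\Omega)$. The terms whose support meets $\Omega$ form a basis of $M/N(\Omega)$.
\end{lemma}

\begin{proof}
These terms span $M/N(\Omega)$ by $(\mathrm A_1)$. By $(\mathrm A_2)$, no nontrivial combination of them vanishes over $\Omega$. Every element of $N(\Omega)$ does.
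\end{proof}

We need a variant for dissections that may contain the base. For any dissection $m$, let
\[
K(m)=\{p_n-p_0\mid p\in Y(m)\}.
\]
For $U\subseteq V$ open and convex, let $N_n(U)$ be the span of the dissections with $K(m)\cap U=\emptyset$. For $n\ge2$, let $M_n^\circ$ be the span of the dissections that do not contain the base. We say that $f\in M_n$ \emph{jumps over $U$} if there is a configuration $p$ with the following properties: the vector $p_n-p_0$ lies in $U$ and on exactly one hyperplane of the arrangement; all other arcs are generic at $p$; and near $p$, the function $\hat f$ takes different values on the two sides of that hyperplane. Elements of $M_n^\circ$ do not jump.

\begin{definition}
A \emph{jump sequence} for $M_n$, $n\ge2$, is a finite sequence $h_1,h_2,\dots$ spanning $M_n$ modulo $M_n^\circ$, with convex supports $S(h_t)\subseteq V$, satisfying the following conditions for all $t$ and all open convex $U\subseteq V$. Here $L_t=M_n^\circ+\spn(h_1,\dots,h_{t-1})$.
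\begin{enumerate}[($\mathrm J_1$)]
\item If $S(h_t)\cap U=\emptyset$, then $h_t\in N_n(U)+L_t$.
\item If $S(h_t)\cap U\ne\emptyset$, then every element of $h_t+L_t$ jumps over $U$.
\end{enumerate}
\end{definition}

For $n=1$ we make a convention. We set $M_1^\circ=0$, and the jump sequence is the list of dissections consisting of the arc $(0,1)$ with a color $C$, the support being $C$. Then $(\mathrm J_1)$ holds, and $(\mathrm J_2)$ holds with ``jumps over $U$'' replaced by ``is nonzero at some generic vector of $U$''.

\subsection{The induction}

\begin{lemma}\label{L:product}
Let $n\ge2$. Suppose that for each $1\le k<n$ the frame $\FB(k,X)$ has an adapted sequence $(g_s)$ and $M_{n-k}$ has a jump sequence $(h_t)$. Then the products $g_sh_t$, ordered first by decreasing $k$, then by $t$, and then by $s$, form an adapted sequence for $\FA(n,X)$, with supports
\[
S(g_sh_t)=\{(z,v+u)\mid (z,v)\in S(g_s),\ u\in S(h_t)\}.
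\]
\end{lemma}

\begin{proof}
The supports are convex. Call a vertex $k$, with $0<k<n$, a \emph{cut} of a dissection if there is no arc $(i,j)$ with $i<k<j$. A dissection without the base has a cut. Those allowed in $\FA(n,X)$ and having the cut $k$ are the products $mm'$, with $m$ allowed in $\FB(k,X)$ and $m'$ arbitrary.

Let $F_k$ be the span of the allowed dissections having a cut $\ge k$, so that $F_1=M$ and $F_n=0$. Since $mM_{n-k}^\circ\subseteq F_{k+1}$, the products $g_sh_t$ belonging to $k$ span $F_k$ modulo $F_{k+1}$. In particular, the sequence spans $M$. The terms preceding $g_sh_t$ span
\begin{equation}\label{E:earlier}
F_{k+1}+\spn\{g_{s'}h_{t'}\mid t'<t\}+\spn\{g_{s'}h_t\mid s'<s\}.
\end{equation}

We check $(\mathrm A_1)$. Suppose that $S(g_sh_t)$ misses $\Omega$. The set
\[
\Omega'=\{(z,v)\mid (z,v+u)\in\Omega\text{ for some }u\in S(h_t)\}
\]
is open and convex, and it misses $S(g_s)$. Hence, modulo earlier terms $g_{s'}$, the element $g_s$ is a combination of dissections $m$ that are empty over $\Omega'$. For each such $m$, the set
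\[
U_m=\{u\mid (z,v+u)\in\Omega\text{ for some }(z,v)\in\partial m\}
\]
is open and convex, and it misses $S(h_t)$. By $(\mathrm J_1)$, modulo $L_t$, the element $h_t$ is a combination of dissections $m'$ with $K(m')\cap U_m=\emptyset$. Each product $mm'$ is then empty over $\Omega$. Since $mL_t$ is contained in~\eqref{E:earlier}, this proves $(\mathrm A_1)$.

We check $(\mathrm A_2)$. Suppose that $(z,v)\in S(g_s)$, $u\in S(h_t)$, and $(z,v+u)\in\Omega$. Choose open convex neighborhoods $\Omega_1$ of $(z,v)$ and $U$ of $u$ such that $\Omega_1+(\{0\}\times U)\subseteq\Omega$. An element $f$ of $g_sh_t$ plus the space~\eqref{E:earlier} has the form
\[
f=gh_t+\sum_{t'<t}g^{(t')}h_{t'}+f',
\]
with $g\in g_s+\spn(g_1,\dots,g_{s-1})$ and $f'\in F_{k+1}$. By $(\mathrm A_2)$ for $\FB(k,X)$, there is a regular point $x=(p_0,\dots,p_k)$ with $\partial x\in\Omega_1$ and $\hat g(x)\neq0$. Keep $x$ fixed, and let $p_{k+1},\dots,p_n$ vary with $p_n-p_k\in U$. Then $\partial p\in\Omega$, and
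\[
\hat f(p)=\hat h(p_k,\dots,p_n)+\hat f'(p),\qquad\text{where } h\in\hat g(x)h_t+L_t.
\]
If $k=n-1$, then $f'=0$, and $\hat h$ is nonzero on an open subset of $U$. So $f$ does not vanish over $\Omega$.

If $k<n-1$, then $h$ jumps over $U$, across some wall $\ell(p_n-p_k)=0$. By a small move of $p_{k+1},\dots,p_n$ within this wall, we can make every allowed arc other than $(k,n)$ generic. Indeed, only the arcs $(i,j)$ with $i<k<j$ need attention. If $j<n$, then $p_j$ can be moved freely. If $j=n$, then $p_n$ can be moved off any hyperplane not parallel to the wall, while $\ell(p_n-p_i)=\ell(p_k-p_i)\ne0$ because $i\geq1$ and $x$ is regular. Now no dissection with a cut $>k$ contains the arc $(k,n)$. Hence $\hat f'$ is constant near the chosen point, and $\hat f$ takes different values on the two sides of the wall. Again $f$ does not vanish over $\Omega$.
\end{proof}

\begin{lemma}\label{L:rotate}
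If $n\ge2$ and $\FA(n,X)$ has an adapted sequence, so does $\FB(n,X)$. If $n\ge1$ and $\FB(n,X)$ has an adapted sequence, so does $\FC(n,X)$.
\end{lemma}

\begin{proof}
Let $(b_t)$ be adapted for $\FA(n,X)$. Take the elements $P_Cb_t$, ordered by $C$ and then by $t$, with supports $S(b_t)\cap(X\times C)$. They span, by~\eqref{E:subdiv}. Both conditions for $P_Cb_t$ and $\Omega$ follow from those for $b_t$ and $\Omega\cap(X\times C)$.

For the second assertion, rotate the polygon by setting $p'=(p_n,p_0,\dots,p_{n-1})$. An arc $(i,j)$ with $j<n$ becomes $(i+1,j+1)$ and keeps its color. An arc $(i,n)$ becomes $(0,i+1)$, and its color $C$ becomes $-C$. This preserves noncrossing, the relations~\eqref{E:subdiv}, and the cones. It carries the configurations and allowed arcs of $\FC(n,X)$ to those of $\FB(n,X)$, and $p_n-p_0=-(p'_1-p'_0)$. Rotate back an adapted sequence for $\FB(n,X)$, and replace each support by its image under $(z,v)\mapsto -z$. The conditions for $\Omega\subseteq X$ follow from those for $(-\Omega)\times V$.
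\end{proof}

\begin{lemma}\label{L:jump}
Let $n\ge2$. If $\FC(n,\ker\ell_i)$ has an adapted sequence $(b^i_t)$ for each $i$, then $M_n$ has a jump sequence.
\end{lemma}

\begin{proof}
Let $\Gamma$ run over the chambers of the arrangement $\ker\ell_1,\dots,\ker\ell_{i-1}$, with $\Gamma=V$ if $i=1$. Set
\[
P_\Gamma=\sum_{C\subseteq\Gamma}P_C,\qquad
\chi_{i,\Gamma}=\sum_{C\subseteq\Gamma\cap\{\ell_i>0\}}P_C.
\]
By induction on $i$, each $P_\Gamma$ is a linear combination of $\id$ and the $\chi_{i',\Gamma'}$ with $i'<i$. In the same way, each $P_C$ is a combination of $\id$ and all the $\chi_{i,\Gamma}$. Each sequence $(b_t^i)$ spans $M_n^\circ$. Therefore the elements $\chi_{i,\Gamma}b^i_t$ span $M_n$ modulo $M_n^\circ$. Order them by $i$, then by $\Gamma$, and then by $t$, and give them the supports $S(b_t^i)\cap\Gamma$. Given $U$, put $\Omega=\ker\ell_i\cap\Gamma\cap U$.

Suppose that $S(b^i_t)$ misses $\Omega$. Modulo earlier terms $b^i_{t'}$, the element $b^i_t$ is a combination of dissections $m$ with $K(m)\cap\Omega=\emptyset$. The convex set $K(m)\cap\Gamma\cap U$ then lies on one side of $\ker\ell_i$. If it lies on the negative side, then $\chi_{i,\Gamma}m\in N_n(U)$. If it lies on the positive side, then $\chi_{i,\Gamma}m\in P_\Gamma m+N_n(U)$, and $P_\Gamma m$ belongs to $M_n^\circ$ plus the span of the terms with $i'<i$. This proves $(\mathrm J_1)$.

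Suppose that $S(b^i_t)$ meets $\Omega$, and let $h$ differ from $\chi_{i,\Gamma}b_t^i$ by earlier terms and an element of $M_n^\circ$. Consider a regular point $p$ of $\FC(n,\ker\ell_i)$ with $p_n-p_0\in\Omega$. Elements of $M_n^\circ$ and terms with $i'<i$ are constant near $p$. Terms with the same $i$ and another $\Gamma$ vanish near $p$. So the jump of $\hat h$ across $\ker\ell_i$ at $p$ is $\hat b(p)$, for a fixed $b\in b^i_t+\spn(b^i_1,\dots,b^i_{t-1})$. By $(\mathrm A_2)$ we can choose $p$ with $\hat b(p)\neq0$. After a small move, $p_n-p_0$ lies on no other hyperplane. This proves $(\mathrm J_2)$.
\end{proof}

\begin{proposition}\label{P:adapted}
All the frames have adapted sequences, and all the spaces $M_n$ have jump sequences.
\end{proposition}

\begin{proof}
In $\FB(1,X)$ the only dissection is the one without arcs. With support $\{(z,z)\mid z\in X\}$, it forms an adapted sequence. Lemma~\ref{L:rotate} treats $\FC(1,X)$, and the jump sequence for $M_1$ was given above. For $n\geq2$, assume the result for smaller $n$ and all $X$, and apply Lemmas~\ref{L:product}, \ref{L:rotate}, and~\ref{L:jump} in this order.
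\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cones}]
Write $f=\sum_CP_Cf_C$, where $f_C$ is a combination of dissections without the base. If $\hat f=0$, then $f_C$ vanishes over $C$ in the frame $\FC(n,V)$. By Lemma~\ref{L:basis} and Proposition~\ref{P:adapted}, it is a combination of dissections $m$ with $K(m)\cap C=\emptyset$. For these, $P_Cm$ is empty. The converse is clear.
\end{proof}

\subsection{Completeness of Baxter's identity}
In this subsection $\HH$ may be infinite. An \emph{$\HH$-cone} is an intersection of finitely many members of $\HH$. We say that $\HH$ is \emph{closed} if the sum of any two $\HH$-cones is an $\HH$-cone. The set of all half-spaces is closed.

\begin{theorem}\label{T:complete}
If $\HH$ is closed, and in particular if it is the set of all half-spaces of $V$, then every Wiener--Hopf identity holds in every $\HH$-Baxter algebra.
\end{theorem}

\begin{proof}
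Let $R$ be an $\HH$-Baxter algebra. By Proposition~\ref{P:identities} and Theorem~\ref{T:cones}, it suffices to show that an empty dissection, colored by the chambers of a finite subset of $\HH$, takes only the value $0$ on $R$.

For an $\HH$-cone $K$, let $R_K$ be the intersection of the subalgebras $\im\beta_H$ over all $H\in\HH$ containing $K$. Then $R_V=R$ and $R_\emptyset=0$. If $K=H_1\cap\dots\cap H_s$ and $H\supseteq K$, then $\beta_{-H}\beta_{H_1}\cdots\beta_{H_s}=0$ by~\eqref{E:linear}. Hence $R_K=\im\beta_{H_1}\cap\dots\cap\im\beta_{H_s}$. Since the operators commute, it follows that
\[
P_C(R_K)\subseteq R_{C\cap K}.
\]
A half-space that contains the sum of two nonempty cones contains each of them. Since each $\im\beta_H$ is a subalgebra, it follows that
\[
R_K\,R_{K'}\subseteq R_{K+K'}.
\]
On the other hand, $K(P_Cm)=C\cap K(m)$ and $K(mm')=K(m)+K(m')$, while $K(m)=V$ for the dissection of $M_1$ without arcs. By induction, $K(m)$ is an $\HH$-cone and all values of $m$ lie in $R_{K(m)}$. If $m$ is empty, this space is $0$.
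\end{proof}

Let $\W_n$ be the span of the functions $\hat m$ on configurations $(p_0,\dots,p_n)$. If $\HH$ is infinite, we let $m$ be colored by the chambers of any finite subset, and identify functions that agree outside finitely many hyperplanes. On $\W=\bigoplus_{n\ge1}\W_n$ define
\[
(\varphi\psi)(p)=\varphi(p_0,\dots,p_k)\,\psi(p_k,\dots,p_n)\qquad(\varphi\in\W_k,\ \psi\in\W_{n-k}),
\]
and let $\beta_H$ multiply by the indicator function of the condition $p_n-p_0\in H$.

\begin{corollary}\label{C:free}
If $\HH$ is closed, then $\W$ is the free $\HH$-Baxter algebra on one generator, the constant function $x=1$ in $\W_1$. When $\field=\mathbb C$, every free $\HH$-Baxter algebra embeds in a product of Wiener algebras.
\end{corollary}

\begin{proof}
Clearly $\W$ is an $\HH$-Baxter algebra, and $f(x,\dots,x)=\hat f$ for $f\in M_n$. So $x$ generates $\W$, and every relation satisfied by $x$ is a Wiener--Hopf identity. Both assertions now follow from Theorem~\ref{T:complete}.
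\end{proof}

\begin{remark}
For any finite $\HH$, closed or not, the proof provides a basis of $\W_n$. Let $(b_t)$ be the adapted sequence for $\FC(n,V)$ constructed above. By Lemma~\ref{L:basis}, the functions associated to the $P_Cb_t$ with $S(b_t)\cap C\ne\emptyset$ form a basis. For $V=\R$, the algebra $\W$ is the free Baxter algebra with an idempotent operator, denoted $B_{\infty,2}^{-1}$ in~\cite{AM}.
\end{remark}

\section{Finitely many directions}\label{S:finite}

Let $\HH$ be finite again. We say that the Wiener--Hopf identities have a \emph{finite basis} if there are finitely many of them such that any $\HH$-algebra satisfying these satisfies all. A \emph{circuit} is a minimal linearly dependent subset of $\{\ell_1,\dots,\ell_r\}$.

\begin{theorem}\label{T:dichotomy}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item No circuit has more than three elements.
\item The arrangement is a product of arrangements of rank at most two. That is, $V$ is a direct sum of subspaces of dimension at most two, and each $\ell_i$ vanishes on all summands but one.
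\item The set $\HH$ is closed.
\item Every Wiener--Hopf identity holds in every $\HH$-Baxter algebra.
\item The Wiener--Hopf identities have a finite basis.
\end{enumerate}
\end{theorem}

\subsection{Products of arrangements of rank at most two}

\begin{proof}[Proof that (i) implies (ii)]
The relation ``equal or contained in a common circuit'' is an equivalence, and the spans of its classes form a direct sum~\cite[Chapter~4]{Ox}. Suppose that a class contains independent forms $a,b,c$. By (i), there are circuits $\{a,b,x\}$ and $\{a,c,y\}$. Any three of $b,x,c,y$ span the same space as $a,b,c$, so these four forms are a circuit, a contradiction. Hence each class spans a space of dimension at most two. Complete this direct sum to a decomposition of $V^*$ by adding lines, and take the dual decomposition of $V$.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii)]
The $\HH$-cones are products of cones in the summands, so it suffices to treat one summand. A summand of dimension one is trivial, and a plane with fewer than two lines splits further. In a plane with at least two lines, the closure of a nonempty $\HH$-cone is generated by rays lying on these lines. So is the closure of a sum of two such cones. This closure is therefore the whole plane, or a half-plane or sector bounded by such rays. Its interior, which is the sum, is an $\HH$-cone.
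\end{proof}

Theorem~\ref{T:complete} shows that (iii) implies (iv), and (iv) plainly implies (v).

\subsection{Arrangements without a finite basis}
It remains to show that (v) implies (i). We first locate a hyperplane that the arrangement determines but does not contain.

\begin{lemma}\label{L:phi}
If some circuit has at least four elements, there are linearly independent subsets $F$ and $F'$ of $\{\ell_1,\dots,\ell_r\}$ whose spans meet in a line that contains no $\ell_i$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of nonzero multiples of the $\ell_i$. Suppose that whenever the spans of two subsets of $\Lambda$ meet in a line, the nonzero vectors of that line are in $\Lambda$. After rescaling, a circuit of size $s\geq4$ satisfies $a_1+\dots+a_s=0$. The spans of $\{a_1,a_2\}$ and $\{a_3,\dots,a_s\}$ meet in $\R(a_1+a_2)$, so $a_1+a_2\in\Lambda$. In this way we may shorten the circuit until $s=4$. We obtain independent forms $a,b,c\in\Lambda$ such that $a+b+c$, $a+b$, and $b+c$ are in $\Lambda$.

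Let $u=a+kb$, and suppose that $u$ and $u+c$ are in $\Lambda$, as is the case for $k=1$. We have
\begin{align*}
\spn(u,\,b+c)\cap\spn(u+c,\,b)&=\R(u+b+c),\\
\spn(u,\,b)\cap\spn(u+b+c,\,c)&=\R(u+b).
\end{align*}
So $u+b+c$ and $u+b$ are in $\Lambda$. By induction, $a+kb\in\Lambda$ for all $k\geq1$. This is impossible, since the arrangement is finite.
\end{proof}

\begin{proposition}\label{P:nonfinite}
Suppose that some circuit has at least four elements, and let $n\ge3$ be odd. There is an $\HH$-algebra that satisfies all the identities $f\in M_k$ with $\hat f=0$ and $k<n$, but not all those with $k=n$.
\end{proposition}

\begin{proof}
Take $F$ and $F'$ as in Lemma~\ref{L:phi}, and let $\phi$ span the intersection of their spans. Let $L$ and $L'$ be the subspaces of $V$ on which $F$ and $F'$ vanish, respectively. Then $L+L'=\ker\phi$, and this is contained in no hyperplane of the arrangement.

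Choose $v_1,v_3,\dots,v_n\in L$ with sum zero, and $v_2,v_4,\dots,v_{n+1}\in L'$ with sum zero. Let $p_j=v_1+\dots+v_j$ for $0\le j\le n$. These are the vertices of a closed polygon with sides $v_1,\dots,v_{n+1}$. For a diagonal $(i,j)$, meaning that $2\le j-i\le n-1$, the sum $p_j-p_i=v_{i+1}+\dots+v_j$ involves some but not all of the vectors of each parity. As the choice varies, this sum therefore ranges over all of $L+L'$. So we can make the choice in such a way that every diagonal is generic.

Write $\phi=\sum_{\ell\in F}c_\ell\ell$. Since $F$ is independent, there is a generic vector $\delta$ such that $c_\ell\ell(\delta)>0$ whenever $c_\ell\neq0$. Define $\delta'$ in the same way from $F'$. Put $\delta_j=\delta$ for odd $j$ and $\delta_j=\delta'$ for even $j$, and let $C_j$ be the chamber containing $v_j+\varepsilon\delta_j$ for small $\varepsilon>0$. For odd $j$, each $\ell\in F$ vanishes at $v_j$, so its sign on $C_j$ is that of $\ell(\delta)$. The case of even $j$ is the same. Hence
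\begin{equation}\label{E:positive}
\phi>0\ \text{ on }C_j\qquad(1\le j\le n+1).
\end{equation}

Define $c(j-1,j)=C_j$ for $1\le j\le n$ and $c(0,n)=-C_{n+1}$. For a diagonal, let $c(i,j)$ be the chamber containing $p_j-p_i$. Consider the algebra $T_c$ of Example~\ref{Ex:T}. By~\eqref{E:positive}, the expression
\begin{equation}\label{E:new}
P_{-C_{n+1}}\bigl(P_{C_1}(x_1)\,P_{C_2}(x_2)\cdots P_{C_n}(x_n)\bigr)
\end{equation}
comes from an empty dissection. In $T_c$, its value at $x_j=E_{j-1,j}$ is $E_{0n}\ne0$.

Now delete any one vertex of the polygon. The remaining sides form a path, so there are vectors $q_i$, indexed by the remaining vertices, such that $q_j-q_{j-1}=\delta_j$ along this path (indices modulo $n+1$). For small $\varepsilon>0$, the points $p_i+\varepsilon q_i$ form a generic configuration that induces the colors $c$. A nonzero product of $k<n$ matrix units involves at most $n$ of the $n+1$ vertices. By~\eqref{E:units}, every $f\in M_k$ with $\hat f=0$ therefore vanishes on $T_c$.
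\end{proof}

\begin{proof}[Proof that (v) implies (i)]
By Proposition~\ref{P:identities}, any finite set of Wiener--Hopf identities follows from identities $f\in M_k$ with $\hat f=0$ and $k$ bounded. If (i) fails, Proposition~\ref{P:nonfinite} shows that such a set is not a basis.
\end{proof}

\begin{example}
Take four forms spanning the dual of $\R^3$, with $\ell_1+\ell_2+\ell_3+\ell_4=0$ and any three independent. Let $\beta_i$ be the operator for $\{\ell_i>0\}$, and put $A=\beta_1\beta_2$ and $B=(\id-\beta_3)(\id-\beta_4)$. With $\phi=\ell_1+\ell_2$, the argument above shows that
\[
\beta_3\beta_4\bigl(A(x_1)\,B(x_2)\,A(x_3)\cdots B(x_{n-1})\,A(x_n)\bigr)=0
\]
is a Wiener--Hopf identity for every odd $n\ge3$, and that it does not follow from the identities of lower degree. Yet all of these follow from Baxter's identity once the half-spaces $\{\pm\phi>0\}$ are admitted, in agreement with Theorem~\ref{T:complete}.
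\end{example}

\section{Dimensions and generating series}\label{S:dim}

Suppose that $\HH$ satisfies the conditions of Theorem~\ref{T:dichotomy}, so that $\W$ is the free $\HH$-Baxter algebra on one generator. Discard the summands of $V$ that carry no hyperplane, and let $q_1,\dots,q_e$ be the numbers of hyperplanes in the others. There are $\prod_i2q_i$ chambers. For $j\ge1$ set
\[
\nu_j=\prod_{i=1}^e\Bigl((2q_i)^j-q_i^{\,j+1}+(q_i-1)^{j+1}\Bigr).
\]
Note that $\nu_1=1$.

\begin{proposition}\label{P:series}
We have
\[
\sum_{n\ge1}(\dim\W_n)\,t^n=\Bigl(\prod_{i=1}^e2q_i\Bigr)\,y(t),
\]
where $y(t)$ is the power series without constant term that satisfies
\begin{equation}\label{E:series}
t=\sum_{j\ge1}(-1)^{j-1}\nu_j\,y^j.
\end{equation}
In particular, the generating series is algebraic.
\end{proposition}

\begin{proof}
For a chamber $C$, let $w_n(C)=\dim P_C\W_n$. For an open convex set $U\subseteq V$, let $w_n[U]$ be the dimension of the space of restrictions of $\W_n$ to the configurations with $p_n-p_0\in U$. Let $a_n[U]$ be the analogous dimension for the functions coming from $M_n^\circ$. Thus $a_1[U]=0$ and $w_1(C)=1$, while $w_n(C)=a_n[C]$ for $n\ge2$.

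Since $\HH$ is closed, each $K(m)$ is an $\HH$-cone, so it contains every chamber that it meets. If $C$ meets $U$, a dissection is therefore empty over $C\cap U$ if and only if it is empty over $C$. By Lemma~\ref{L:basis} for $\FC(n,V)$,
\begin{equation}\label{E:w}
w_n[U]=\sum_{C\cap U\ne\emptyset}w_n(C).
\end{equation}
By $(\mathrm J_1)$ and $(\mathrm J_2)$, the number of terms of a jump sequence for $M_n$ whose support meets $U$ is $w_n[U]-a_n[U]$.

Let $n\ge2$. We calculate $a_n[U]$ by separating the configurations according to the chamber $C'$ that contains $p_1-p_0$, and using the frame $\FA(n,V)$ over $C'\times U$. By Lemmas~\ref{L:basis} and~\ref{L:product}, we must count the data $(C',k,h,g)$, where $h$ is a term of the jump sequence for $M_{n-k}$ and $g$ is a term of the adapted sequence for $\FB(k,V)$, such that $S(g)$ meets $C'\times\bigl(U-S(h)\bigr)$. For fixed $k$ and $h$, Lemma~\ref{L:basis} shows that there are $w_k[U-S(h)]$ choices of $(C',g)$. Apply~\eqref{E:w}, and note that $C$ meets $U-S(h)$ if and only if $S(h)$ meets $U-C$. We obtain
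\[
a_n[U]=\sum_{k=1}^{n-1}\sum_Cw_k(C)\bigl(w_{n-k}[U-C]-a_{n-k}[U-C]\bigr).
\]
In terms of the series $y_C=\sum_nw_n(C)t^n$ and $a_U=\sum_na_n[U]t^n$, this says that
\[
a_U=\sum_Cy_C\Bigl(\sum_{D\cap(U-C)\ne\emptyset}y_D-a_{U-C}\Bigr).
\]
Iterate this equation and use $y_D=t+a_D$. For each chamber $D$ we get
\begin{equation}\label{E:system}
t=\sum_{j\ge1}(-1)^{j-1}\sum_{D\subseteq C_1+\dots+C_j}y_{C_1}\cdots y_{C_j},
\end{equation}
the inner sum being over $j$-tuples of chambers. This system determines the $y_C$.

We count the tuples in the inner sum. Since $\HH$ is closed, the condition $D\subseteq C_1+\dots+C_j$ fails exactly when some member of $\HH$ contains all the $C_i$ but not $D$. The count is multiplicative over the summands of $V$. In a summand with $q$ hyperplanes, the $2q-1$ chambers other than $D$ lie in a row, and the half-spaces not containing $D$ are the $q$ blocks of $q$ consecutive chambers. Sorting the tuples by the first block that contains them, we find that
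\[
q^j+(q-1)\bigl(q^j-(q-1)^j\bigr)=q^{j+1}-(q-1)^{j+1}
\]
of the $(2q)^j$ tuples lie in some block. So the inner sum has $\nu_j$ terms, for every $D$. Hence $y_C=y$ for all $C$ solves~\eqref{E:system}, and the formula follows. Finally, $\nu_j$ is a linear combination of geometric sequences, so the right side of~\eqref{E:series} is a rational function of $y$.
\end{proof}

For the coordinate hyperplanes of $\R^d$, the relations~\eqref{E:linear} say only that the $d$ operators are idempotent and that $\beta_{-H}=\id-\beta_H$. We obtain the following.

\begin{corollary}
The free algebra on one generator with $d$ commuting idempotent Baxter operators of weight $-1$ has generating series $2^dy(t)$, where
\[
t=\sum_{j\ge1}(-1)^{j-1}(2^j-1)^d\,y^j.
\]
\end{corollary}

For $d=1$ the equation reads $t=y/\bigl((1+y)(1+2y)\bigr)$, and we recover the large Schr\"oder numbers found in~\cite{AM}. Table~\ref{Tb:dim} lists the first dimensions in a few cases.

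\begin{table}[!ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
Arrangement & $\nu_j$ & $n=1$ & $n=2$ & $n=3$ & $n=4$\\
\hline\hline
the origin in $\R$ & $2^j-1$ & 2 & 6 & 22 & 90\\
two lines in $\R^2$ & $(2^j-1)^2$ & 4 & 36 & 452 & 6660\\
three lines in $\R^2$ & $6^j-3^{j+1}+2^{j+1}$ & 6 & 102 & 2562 & 76890\\
coordinate planes in $\R^3$ & $(2^j-1)^3$ & 8 & 216 & 8920 & 443880\\
\hline
\end{tabular}
\medskip
\caption{Dimensions of the components $\W_n$ of the free Baxter algebras}\label{Tb:dim}
\end{table}

\end{document}
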